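\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\pat}{\operatorname{pat}}
\newcommand{\cell}{\operatorname{cell}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[Metric universality and $\ell_1$ in iterated duals]{On the embeddability of separable metric spaces and the presence of $\ell_1$ in iterated duals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{46B85, 46B80, 46B10, 46B03, 05D10}

\begin{abstract}
We prove that if $c_0$ embeds coarsely or uniformly into a Banach space $X$, then some iterated dual of $X$ contains $\ell_1$. This strengthens both N. Kalton's conclusion that some iterated dual is non-separable and M. Mendel and A. Naor's conclusion that $X$ has trivial type. Behind this is an exact formula: the best distortion with which all countable bounded uniformly discrete metric spaces embed into renormings of $X$ is $n+1$, where $n$ is the order of the first dual of $X$ containing $\ell_1$. In particular, some $\ell_2$-sum of isomorphic copies of $X$ is coarsely universal if and only if some iterated dual of $X$ contains $\ell_1$.
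\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a real Banach space, and put $X^{(0)}=X$ and $X^{(n+1)}=(X^{(n)})^*$. We denote by $\nu(X)$ the least $n\geq 0$ such that $X^{(n)}$ contains an isomorphic copy of $\ell_1$. We denote by $D(X)$ the infimum of the constants $D$ such that every countable, bounded and uniformly discrete metric space embeds with distortion at most $D$ into some renorming of $X$. The renorming may depend on the metric space. Each of these numbers is $\infty$ when the set defining it is empty. Our main theorem says that they determine each other.

\begin{thm}\label{formula}
Every Banach space $X$ satisfies $D(X)=\nu(X)+1$.
\end{thm}

The lower bound comes from explicit countably branching graphs $\Gamma_N$, $N\geq 2$, of finite diameter. The space $X^{(N-2)}$ contains $\ell_1$ if and only if $\Gamma_N$ embeds with distortion less than $N$ into some renorming of $X$.

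We first explain where the question comes from. Following J. Bourgain's metric characterization of super-reflexivity \cite{Bo}, F. Baudier, N. Kalton and G. Lancien \cite{BKL} determined which reflexive spaces contain the countably branching trees with bounded distortion. Y. Perreau \cite{Pe} extended their non-embedding theorem to quasi-reflexive spaces. He takes iterated weak$^*$-limits in $X^{**}$, compares interlaced branches, and uses Ramsey's theorem to discard the finite dimensional quotient $X^{**}/X$. More generally, one would like to know how the higher duals govern the metric geometry of $X$ when nothing is assumed about $X^{**}/X$.

The basic test case is universality. By I. Aharoni's theorem \cite{Ah}, a Banach space coarsely contains every separable metric space if and only if it coarsely contains $c_0$. Such a space is called \emph{coarsely universal}. The two classical obstructions are due to N. Kalton \cite{Ka} and to M. Mendel and A. Naor \cite{MN}, respectively.

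\begin{thm}\label{Kalton}
If $c_0$ embeds coarsely or uniformly into $X$, then some iterated dual of $X$ is non-separable.
\end{thm}

\begin{thm}\label{MendelNaor}
If $c_0$ embeds coarsely or uniformly into $X$, then $X$ has trivial type.
\end{thm}

The proof of the first theorem is asymptotic and uses interlaced graphs. The proof of the second is local and uses metric cotype and $K$-convexity. Two other natural obstructions were recently ruled out: B. Sar\i{} \cite{Sa} found a coarsely universal separable dual space, and L. Cheng and C. Liu \cite{CL} found a coarsely universal space of finite cotype.

The closest predecessors of Theorem \ref{formula} concern the constant $2$. N. Kalton and G. Lancien \cite{KL} embedded every separable metric space into $c_0$ with distortion $2$. A. Proch\'azka and L. S\'anchez-Gonz\'alez \cite{PS} constructed a graph which embeds with distortion less than $2$ only into spaces containing $\ell_1$, and which embeds isometrically into a renorming of $\ell_1$. Thus the cases $\nu(X)=0$ and $\nu(X)=1$ of Theorem \ref{formula} are essentially known. Characterizations by graphs up to renorming were developed in \cite{Pr}, and low distortion embeddings into dual spaces were studied in \cite{BLPP,Sa}.

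Several ideas in the proof are borrowed. Iterated limits in higher duals were used in \cite{Ka}. Coding a metric space by words in order to apply the Carlson--Simpson theorem is a method of J. Hubi\v{c}ka and his coauthors, see \cite{BRHK}. Our use of the absence of $\ell_1$ along a chain of small moves was suggested by T. Ibarluc\'ia's work on the Urysohn sphere \cite{Ib}. The upper bound builds on the cut-off functions of \cite{Ah,KL} and on the passage from $X^{**}/X$ to $X$ in \cite{DJL}.

Section 2 contains the preliminaries. In Section 3 we derive Theorem \ref{formula} from two propositions, which are proved in Section 4. In Section 5 we obtain the following application.

\begin{thm}\label{universal}
If $c_0$ embeds coarsely into a Banach space $X$, or if its unit ball embeds uniformly into $X$, then some iterated dual of $X$ contains $\ell_1$.
\end{thm}

If $X^{(n)}$ contains $\ell_1$, then $X^{(n+1)}$ is non-separable and $X$ has trivial type. So Theorem \ref{universal} contains Theorems \ref{Kalton} and \ref{MendelNaor}. We also show that its converse holds for $\ell_2$-sums of renormings of $X$, that the order of the dual cannot be bounded, and that $\ell_1$ cannot be replaced by $c_0$.

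\section{Notation, definitions and preliminary facts}

We write $\N=\{1,2,\dots\}$. The distortion of an injective map $f$ between metric spaces is $\Lip(f)\Lip(f^{-1})$. A map $f:(M,d)\to X$ is a \emph{coarse embedding} if
\[
\omega_1(d(x,y))\leq \|f(x)-f(y)\|\leq \omega_2(d(x,y))\qquad (x,y\in M)
\]
for some non-decreasing real functions $\omega_1,\omega_2$ with $\lim_{t\to\infty}\omega_1(t)=\infty$. It is a \emph{coarse Lipschitz embedding} if both functions can be taken affine. It is a \emph{uniform embedding} if it is injective and both $f$ and $f^{-1}$ are uniformly continuous.

We use the following classical results.
\begin{itemize}
\item (Rosenthal \cite{Ro}.) A Banach space does not contain $\ell_1$ if and only if each of its bounded sequences has a weakly Cauchy subsequence.
\item (Three-space property, see \cite{CG}.) If $Y$ is a closed subspace of $Z$, then $Z$ contains $\ell_1$ if and only if $Y$ or $Z/Y$ does.
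\item (Johnson and Rosenthal \cite{JR}.) If $Z$ is separable and $Z^*$ contains $\ell_1$, then $Z$ has a quotient isomorphic to $c_0$.
\item (Helly's lemma.) If $\xi\in Z^{**}$ and $E\subset Z^*$ is finite, then some $z\in Z$ with $\|z\|\leq 2\|\xi\|$ agrees with $\xi$ on $E$.
\end{itemize}
Put $R(X)=X^{**}/X$, $R^0(X)=X$ and $R^{k+1}(X)=R(R^k(X))$.

\begin{lm}\label{index}
The space $X^{(n)}$ contains $\ell_1$ if and only if $n\geq\nu(X)$. Moreover, if $\nu(X)\geq 2$, then $\nu(X)=\nu(R(X))+2$.
\end{lm}

\begin{proof}
If a space contains $\ell_1$, then its dual has $\ell_\infty$ as a quotient, so the dual contains $\ell_1$. This gives the first assertion. Now dualize $n$ times the exact sequence $0\to X\to X^{**}\to R(X)\to 0$. The three-space property shows that
\[
\nu(X)\leq n+2\iff \min\{\nu(X),\nu(R(X))\}\leq n\qquad(n\geq 0).
\]
Hence $\nu(X)\leq\nu(R(X))+2$. If $2\leq\nu(X)<\infty$, the choice $n=\nu(X)-2$ gives the reverse inequality.
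\end{proof}

A \emph{word} over a finite alphabet $A$ is an element of $A^\N$. Its \emph{pattern} $\pat(w)$ is the list of its distinct letters in the order of their first occurrences. A surjection $\rho$ from $\N$ onto $\N$ or onto $\{1,\dots,k\}$ is \emph{rigid} if $\min\rho^{-1}(i)$ increases with $i$. Sets of words carry the product topology. We need the dual Ramsey theorem of T. Carlson and S. Simpson \cite{CS}.

\begin{thm}\label{CS}
Let $k\geq 1$, and partition the set of rigid surjections $\N\to\{1,\dots,k\}$ into finitely many Borel sets. Then there is a rigid surjection $\rho:\N\to\N$ such that all the maps $r\circ\rho$, with $r:\N\to\{1,\dots,k\}$ a rigid surjection, belong to the same set.
\end{thm}

\begin{cor}\label{canonical}
Let $A$ be finite, let $\kappa:A^\N\to\R$ be a bounded Borel function and let $\eta>0$. There are a rigid surjection $\rho:\N\to\N$ and a real function $p$ on the set of patterns such that
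\[
|\kappa(w\circ\rho)-p(\pat(w))|\leq\eta\qquad(w\in A^\N).
\]
\end{cor}

\begin{proof}
The words with a given pattern of length $k$ are, after renaming their letters, the rigid surjections onto $\{1,\dots,k\}$. Cutting the range of $\kappa$ into intervals of length at most $\eta$, we get the conclusion for one pattern from Theorem \ref{CS}.

Suppose that $\rho_1$ works for some patterns. Apply the theorem to the function $w\mapsto\kappa(w\circ\rho_1)$ and one more pattern, and call the result $\rho_2$. Since $\pat(w\circ\rho_2)=\pat(w)$, the map $\rho_2\circ\rho_1$ works for the new pattern and for the old ones. There are finitely many patterns, so this process ends.
\end{proof}

We now define the graphs. Fix $N\geq2$ and put $\Sigma=\{-N,\dots,N\}$. Let $\Omega$ be the set of words over $\Sigma$ in which the letter $N$ occurs. For $w\in\Omega$, let $[w]$ be the initial segment of $w$ which ends with the first occurrence of $N$. The vertices of $\Gamma_N$ are the finite sequences $[w]$, $w\in\Omega$. Two distinct vertices are adjacent if they can be written $[w]$ and $[w']$ with $\|w-w'\|_\infty\leq1$.

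We give $\Gamma_N$ its graph distance $d$. Raising the first letter one unit at a time joins any vertex to the one-letter sequence $(N)$. So $\Gamma_N$ is a countable connected graph of diameter at most $4N$. A word $u$ is \emph{balanced} if both $u$ and $-u$ belong to $\Omega$.

\begin{lm}\label{far}
If $u$ is balanced, then $d([u],[-u])\geq 2N$.
\end{lm}

\begin{proof}
With the convention $\min\emptyset=+\infty$, put
\[
g(w)=\max_{t\in\N}\ \min\Big\{w_t+u_t,\ \min_{s<t}(2N-w_s+u_s)\Big\}\qquad(w\in\Omega).
\]
If $w_e=N$, then $2N-w_e+u_e=w_e+u_e$. So each term of index $t>e$ is at most the term of index $e$, and $g(w)$ depends only on $[w]$. Since $g$ is $1$-Lipschitz for $\|\cdot\|_\infty$, it defines a $1$-Lipschitz function on $\Gamma_N$. Finally, $g(-u)\leq0$, and any $t$ with $u_t=N$ shows that $g(u)\geq 2N$.
\end{proof}

\section{Main result}

We prove the following more precise statement.

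\begin{thm}\label{main}
Let $X$ be a Banach space.
\begin{enumerate}
\item Let $N\geq2$ and assume that $X^{(N-2)}$ does not contain $\ell_1$. Then every Lipschitz map $f:\Gamma_N\to X$ satisfies
\[
\inf\big\{\|f([u])-f([-u])\|:\ u\text{ balanced}\big\}\leq2\Lip(f).
\]
\item Assume that $n=\nu(X)$ is finite. Then every countable bounded metric space with integer distances embeds with distortion at most $n+1$ into some renorming of $X$.
\end{enumerate}
\end{thm}

This implies Theorem \ref{formula} and the assertion about $\Gamma_N$ which follows it. Indeed, if $2\leq N\leq\nu(X)+1$, then (1) and Lemma \ref{far} show that $\Gamma_N$ needs distortion at least $N$ in every renorming of $X$. So $D(X)\geq\nu(X)+1$. If $(M,d)$ is countable, bounded and uniformly discrete, then $\lceil\lambda d\rceil$ is a bounded integer-valued metric on $M$ for every $\lambda>0$. The distortion between this metric and $d$ tends to $1$ as $\lambda\to\infty$. So (2) gives $D(X)\leq\nu(X)+1$.

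Each half of Theorem \ref{main} rests on one proposition, whose proof is postponed to Section 4.

\medskip
\noindent\textbf{The lower bound.}
Let $N$, $X$ and $f$ be as in (1). Put $L=\Lip(f)$, let $\Delta$ be the infimum to be estimated, and fix $\eta>0$. For each ordered pair $(a,b)$ of vertices, choose $x^*_{a,b}\in B_{X^*}$ with
\[
\langle x^*_{a,b},f(a)-f(b)\rangle=\|f(a)-f(b)\|.
\]
Put $F_0(w)=f([w])$ for $w\in\Omega$ and $\Phi_0(u)=x^*_{[u],[-u]}$ for balanced $u$. Extend both maps by $0$ to $\Sigma^\N$.

We regard a pair $(u,w)$ of words as a single word over $\Sigma\times\Sigma$, and call the letters of this alphabet \emph{cells}. The function $\langle\Phi_0(u),F_0(w)\rangle$ is bounded. It is also Borel, since it is locally constant on an open set and vanishes elsewhere. Let $\rho$ and $p$ be given by Corollary \ref{canonical}, and put
\[
F(w)=F_0(w\circ\rho),\qquad \Phi(u)=\Phi_0(u\circ\rho).
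\]
These bounded maps have three properties.
\begin{enumerate}
\item[(a)] $|\langle\Phi(u),F(w)\rangle-p(\pat(u,w))|\leq\eta$ for all $u,w\in\Sigma^\N$.
\item[(b)] $\langle\Phi(u),F(u)-F(-u)\rangle\geq\Delta$ for every balanced $u$.
\item[(c)] Let $w,w'\in\Omega$. If $|w_t-w'_t|\leq1$ up to and including the first occurrence of $N$ in $w$, then $\|F(w)-F(w')\|\leq L$.
\end{enumerate}
Only (c) needs an argument. Let $w''$ agree with $w$ up to and including its first $N$, and with $w'$ afterwards. Then $[w''\circ\rho]=[w\circ\rho]$ because $\rho$ is rigid, and $\|w''\circ\rho-w'\circ\rho\|_\infty\leq1$.

We shall connect a pattern in which $w$ follows $u$ to a pattern in which $w$ follows $-u$, through patterns on which $p$ is almost constant.

A \emph{symbol} is an integer $j$ with $|j|\leq N+1$, and $|j|$ is its \emph{level}. Symbols having the parity of $N+1$ will be written in $u$, and those having the parity of $N$ will be written in $w$. Precisely, let $i$ and $j$ be symbols with $i\equiv N+1$ and $j\equiv N$ modulo $2$. We put
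\[
\cell(i,j)=\cell(j,i)=(\tilde\imath,j),
\]
where $\tilde\imath=i$ if $|i|\leq N$ and $\tilde\imath=\pm N$ if $i=\pm(N+1)$. Distinct unordered pairs of symbols give distinct cells.

A \emph{scheme} is a map $\theta$ from the symbols to the symbols such that $\theta(0)=1$ and, for $j\neq0$,
\[
|\theta(j)|<|j|\quad\text{and}\quad\theta(j)\not\equiv j\pmod 2.
\]
In particular $\theta(\pm1)=0$. The pattern $\pi_\theta$ is the list of the cells $\cell(j,\theta(j))$ in the order
\begin{equation}\label{order}
j=1,-1,2,-2,\dots,N+1,-(N+1).
\end{equation}

\begin{prp}\label{move}
Let $\theta$ be a scheme and let $v$ be a symbol with $2\leq|v|\leq N$. Let $\gamma\neq\theta(v)$ and $\delta$ be symbols such that $\cell(\delta,\theta(v))$ and $\cell(\delta,\gamma)$ are defined and are both among the cells $\cell(j,\theta(j))$ with $0<|j|<|v|$. Let $\pi'$ be obtained from $\pi_\theta$ by inserting $\cell(v,\gamma)$ immediately before, or immediately after, $\cell(v,\theta(v))$. Then
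\[
|p(\pi')-p(\pi_\theta)|\leq2\eta.
\]
\end{prp}

\begin{proof}[Proof of Theorem \ref{main}(1)]
We first claim that
\begin{equation}\label{connected}
|p(\pi_\theta)-p(\pi_{\theta'})|\leq8N^2\eta
\end{equation}
whenever two schemes $\theta,\theta'$ agree at $\pm(N+1)$.

Suppose that they differ at only one symbol $v$, so that $2\leq|v|\leq N$. The edges $\{j,\theta(j)\}$ with $0<|j|<|v|$ form a tree on the symbols of level less than $|v|$. Each edge joins symbols of opposite parities. Hence $\theta(v)$ and $\theta'(v)$ are joined in this tree by a path of even length at most $2N$.

If the length is $2$, insert $\cell(v,\theta'(v))$ after $\cell(v,\theta(v))$ in $\pi_\theta$. The same pattern is obtained by inserting $\cell(v,\theta(v))$ before $\cell(v,\theta'(v))$ in $\pi_{\theta'}$. Two applications of Proposition \ref{move} give $|p(\pi_\theta)-p(\pi_{\theta'})|\leq4\eta$. For a longer path we move the value at $v$ two edges at a time and get the bound $4N\eta$. In the general case we change at most $2N$ values, one after the other. This proves \eqref{connected}.

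Define two schemes by
\begin{align*}
\theta^+(j)&=j-\sgn j &&(0<|j|\leq N+1),\\
\theta^-(j)&=-\theta^+(j) &&(0<|j|\leq N),\\
\theta^-(j)&=\theta^+(j) &&(|j|=N+1).
\end{align*}
Let $(u^\pm,w^\pm)$ be the word which lists $\pi_{\theta^\pm}$ and then repeats its last cell. The words $u^\pm$ are balanced and $w^\pm\in\Omega$. We have $\|w^+-u^+\|_\infty\leq1$. We also have $|w^-_t+u^-_t|=1$ in the cells indexed by $0<|j|\leq N$, and the first occurrence of $N$ in $w^-$ is in one of these cells. By (c),
\[
\|F(w^+)-F(u^+)\|\leq L,\qquad\|F(w^-)-F(-u^-)\|\leq L.
\]
In any $\pi_\theta$, the symbol $0$ first appears in the first cell, and a symbol $j\neq0$ first appears in $\cell(j,\theta(j))$. Therefore $\pat(u^+)=\pat(u^-)$, and so
\[
\pat(u^+,-u^+)=\pat(u^-,-u^-).
\]
Using (b), (a) and \eqref{connected}, we obtain
\begin{align*}
\Delta&\leq\langle\Phi(u^+),F(u^+)\rangle-\langle\Phi(u^+),F(-u^+)\rangle\\
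&\leq\langle\Phi(u^+),F(u^+)\rangle-\langle\Phi(u^-),F(-u^-)\rangle+2\eta\\
&\leq\langle\Phi(u^+),F(w^+)\rangle-\langle\Phi(u^-),F(w^-)\rangle+2L+2\eta\\
&\leq2L+(8N^2+4)\eta.
\end{align*}
Since $\eta$ was arbitrary, $\Delta\leq2L$.
\end{proof}

\noindent\textbf{The upper bound.}
Let $n=\nu(X)<\infty$ and let $(M,d)$ be as in (2), with at least two points. After rescaling, all distances are multiples of $2(n+1)$. Let $H$ be the diameter of $M$, and enumerate $M=\{o_1,o_2,\dots\}$, with repetitions if $M$ is finite. Let $(g_t)_{t\in\N}$ be the sequence of functions
\[
d(\cdot,o_1)+H,\ d(\cdot,o_1)+H-1,\ \dots,\ d(\cdot,o_1),\ d(\cdot,o_2)+H,\ \dots,\ d(\cdot,o_2),\ \dots
\]
and put $h_t=\min_{s\leq t}g_s$. All these functions are $1$-Lipschitz with values in $\{0,\dots,2H\}$, and
\begin{equation}\label{triangle}
g_t(x)+g_t(y)\geq d(x,y).
\end{equation}
For each $z\in M$, the sequence $(h_t(z))_t$ starts at a value at least $H$, decreases by $0$ or $1$ at each step, and is eventually $0$. Write $z|_t=(g_1(z),\dots,g_t(z))$, and let $\tau_t(z)$ be the least $s\leq t$ with $g_s(z)=h_t(z)$.

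Let $V=\{0,\frac12,1,\dots,2H\}$. If $n=0$, we call every function $\varphi:M\to V$ \emph{admissible}. If $n\geq1$, write $n=2m-1$ or $n=2m$. In this case $\varphi:M\to V$ is admissible if there are $t_1<\dots<t_m$ with the following two properties.
\begin{enumerate}
\item[(A1)] $\varphi(z)=0$ unless $h_{t_1}(z)>\dots>h_{t_m}(z)>0$.
\item[(A2)] $\varphi(z)$ is determined by $(h_{t_1}(z),\dots,h_{t_m}(z))$ and by the finite sequence
\[
\sigma(z)=\begin{cases}z|_{t_1}&\text{if $n$ is odd},\\ z|_{\tau_{t_1}(z)}&\text{if $n$ is even}.\end{cases}
\]
\end{enumerate}

\begin{prp}\label{linearize}
There are a bounded map $f:M\to X$ and a constant $C$ such that every admissible function is of the form $x^*\circ f$ with $x^*\in X^*$ and $\|x^*\|\leq C$.
\end{prp}

\begin{proof}[Proof of Theorem \ref{main}(2)]
It suffices to find, for all $x\neq y$ in $M$, a $1$-Lipschitz function $\varphi_{x,y}$ which is a difference of two admissible functions and satisfies
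\begin{equation}\label{separate}
|\varphi_{x,y}(x)-\varphi_{x,y}(y)|\geq\frac{d(x,y)}{n+1}.
\end{equation}
Indeed, Proposition \ref{linearize} then gives $\varphi_{x,y}=e^*_{x,y}\circ f$ with $\|e^*_{x,y}\|\leq2C$. Choose $\varepsilon>0$ with $2\varepsilon\sup_M\|f\|\leq1$. The formula
\[
|e|=\max\Big\{\varepsilon\|e\|,\ \sup_{x\neq y}|\langle e^*_{x,y},e\rangle|\Big\}
\]
defines an equivalent norm on $X$, and $d(x,y)/(n+1)\leq|f(x)-f(y)|\leq d(x,y)$.

If $n=0$, take $\varphi_{x,y}=d(\cdot,y)$. Assume now that $n\geq1$. Fix $x\neq y$ and write $d(x,y)=2(n+1)r$ with $r\in\N$. For $a\in\{x,y\}$ and $1\leq j\leq m$, let $t_j^a$ be the first $t$ such that $h_t(a)=(2m-2j+1)r$. Put
\[
c_a=\min\Big\{\tfrac12\big(h_{t^a_1}-h_{t^a_2}\big),\dots,\tfrac12\big(h_{t^a_{m-1}}-h_{t^a_m}\big),\ h_{t^a_m}\Big\}.
\]
This function is non-negative and $1$-Lipschitz, it satisfies (A1) for the times $t^a_j$, and $c_a(a)\geq r$.

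We shall construct integer-valued $1$-Lipschitz functions $\psi_x,\psi_y$ such that the positive part $\psi_a^+$ satisfies (A2) for the times $t_j^a$, and
\begin{equation}\label{joint}
\psi_x(x)\geq r,\qquad\psi_y(y)\geq r,\qquad\psi_x(z)+\psi_y(z')\leq d(z,z')\quad(z,z'\in M).
\end{equation}

\emph{Case $n=2m-1$.} By symmetry we may assume that $t:=t_1^x\leq t_1^y$. We replace $t_1^y$ by $t$, which preserves the stated properties of $c_y$. We have $g_t(x)=nr$, so $g_t(y)\geq(n+2)r$ by \eqref{triangle}. Thus $\psi_x=(n+1)r-g_t$ and $\psi_y=-\psi_x$ have the required properties.

\emph{Case $n=2m$.} Put $A_x=\{s\in\N:g_s(x)<(n+1)r\}$ and $A_y=\N\setminus A_x$. For $a\in\{x,y\}$ we have $g_{t_1^a}(a)=(n-1)r$. Using \eqref{triangle} when $a=y$, we see that $t_1^a\in A_a$ and that $g_s(a)\geq(n+1)r$ for $s\notin A_a$. Define
\[
\psi_a(z)=\max_{s\in A_a,\ s\leq t_1^a}\ \min\Big\{nr-g_s(z),\ \min_{s'<s,\ s'\notin A_a}\big(g_{s'}(z)-nr\big)\Big\}.
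\]
The term $s=t_1^a$ shows that $\psi_a(a)\geq r$. Let $s\in A_x$ and $s'\in A_y$ attain the maxima defining $\psi_x(z)$ and $\psi_y(z')$. If $s<s'$, then
\[
\psi_x(z)+\psi_y(z')\leq(nr-g_s(z))+(g_s(z')-nr)\leq d(z,z').
\]
The case $s'<s$ is symmetric, so \eqref{joint} holds.

To check (A2), let $\tau=\tau_{t_1^a}(z)$ and consider a term of index $s$ with $\tau<s\leq t_1^a$. We have $g_s(z)\geq g_\tau(z)$. If $\tau\in A_a$, this term is at most the term of index $\tau$. If $\tau\notin A_a$, it is at most
\[
\min\{nr-g_\tau(z),\ g_\tau(z)-nr\}\leq0.
\]
So $\psi_a^+(z)$ is determined by $z|_\tau$, as required.

In both cases, $\varphi_a=\min\{\psi_a^+,c_a\}$ is admissible and $1$-Lipschitz, and $\varphi_a(a)\geq r$. By \eqref{joint} with $z=z'$, the functions $\varphi_x$ and $\varphi_y$ have disjoint supports. Hence $\varphi_{x,y}=\varphi_x-\varphi_y$ satisfies $\varphi_{x,y}(x)-\varphi_{x,y}(y)\geq2r$, which is \eqref{separate}.

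It remains to bound $\varphi_{x,y}(z)-\varphi_{x,y}(z')$. If $\varphi_x(z)=0$, it is at most $\varphi_y(z')-\varphi_y(z)$. If $\varphi_y(z')=0$, it is at most $\varphi_x(z)-\varphi_x(z')$. Otherwise it is at most $\psi_x(z)+\psi_y(z')$. Each of these quantities is at most $d(z,z')$, so $\varphi_{x,y}$ is $1$-Lipschitz.
\end{proof}

\section{The passage to the higher duals and back}

We now prove the two propositions. The first uses interlaced parameters to produce a sequence in a higher dual. The second uses them to bring a copy of $\ell_1$ in a higher dual down to $X$.

\begin{proof}[Proof of Proposition \ref{move}]
Put $l=|v|$. Consider a set $S\subset\N$ and integers
\[
0<t_l<t_{l+1}<\dots<t_{N+1},
\]
and put $t_i=0$ for $0\leq i<l$. A symbol $j$ is \emph{active} at time $t\geq0$ if $t\geq t_{|j|}$. The symbols $0$ and $\pm1$ are always active, because $l\geq2$. If $j$ is active, then so is $\theta(j)$.

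We define a word $(u,w)$ of cells as a concatenation of blocks $B_0,B_1,B_2,\dots$ of length $2N+3$. Each block has one \emph{ordinary} position for each non-zero symbol, in the order \eqref{order}. It also has one \emph{special} position, immediately before or immediately after the position of $v$, on the same side as the insertion defining $\pi'$. The block $B_t$ is filled as follows.
\begin{itemize}
\item The ordinary position of $j$ contains $\cell(j',\theta(j'))$, where $j'$ is the first term of the sequence $j,\theta(j),\theta^2(j),\dots$ which is active at time $t$.
\item The special position contains $\cell(a,b)$, where
\[
a=\begin{cases}v&\text{if }t=t_l,\\ \delta&\text{otherwise},\end{cases}
\qquad
b=\begin{cases}\gamma&\text{if }t\in S,\\ \theta(v)&\text{otherwise}.\end{cases}
\]
\end{itemize}

\emph{The pattern.} All ordinary positions contain cells of $\pi_\theta$, since $\cell(0,\theta(0))=\cell(1,\theta(1))$. For $j\neq0$, the first ordinary occurrence of $\cell(j,\theta(j))$ is at the position of $j$ in the block $B_{t_{|j|}}$. These first occurrences come in the order \eqref{order}.

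If $t\neq t_l$, the special position of $B_t$ contains $\cell(\delta,\gamma)$ or $\cell(\delta,\theta(v))$. By hypothesis, both cells occur in $B_0$ before its special position. The special position of $B_{t_l}$ is next to the first ordinary occurrence of $\cell(v,\theta(v))$. It contains $\cell(v,\gamma)$ if $t_l\in S$, and $\cell(v,\theta(v))$ otherwise. Therefore
\begin{equation}\label{twopatterns}
\pat(u,w)=\begin{cases}\pi'&\text{if }t_l\in S,\\ \pi_\theta&\text{if }t_l\notin S.\end{cases}
\end{equation}

\emph{The dependence on the parameters.} At an ordinary position, the two symbols $j'$ and $\theta(j')$ are the first active even term and the first active odd term of $j,\theta(j),\theta^2(j),\dots$, in some order. So the symbol of a given parity depends only on the $t_i$ whose index $i$ has this parity. At the special position, $a$ has the parity of $l$ and depends only on $t_l$, while $b$ has the other parity and depends only on $S$.

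Consequently, $u$ involves only the times $t_{N+1},t_{N-1},\dots$, and $w$ involves only the times $t_N,t_{N-2},\dots$. Moreover, the word which involves $t_l$ does not involve $S$.

\emph{The limits.} All limits below are taken along a fixed free ultrafilter on $\N$, and each space is regarded as a subspace of its bidual. Put $k=N-l$ and define $y_i\in X^{(i)}$ by
\[
y_0=F(w),\qquad y_1=w^*\text{-}\lim_{t_{N+1}}\Phi(u),\qquad y_i=w^*\text{-}\lim_{t_{N+2-i}}y_{i-2}\quad(2\leq i\leq k+1).
\]
The limit defining $y_i$ is taken for the topology $\sigma(X^{(i)},X^{(i-1)})$. By induction, $y_i$ involves only the times $t_{N-i},t_{N-i-2},\dots$. In particular $y_{i-1}$ does not involve $t_{N+2-i}$, so
\[
\langle y_1,y_0\rangle=\lim_{t_{N+1}}\langle\Phi(u),F(w)\rangle,\qquad
\langle y_i,y_{i-1}\rangle=\lim_{t_{N+2-i}}\langle y_{i-1},y_{i-2}\rangle.
\]
At the end, $y_k=y_k(t_l)$ depends only on $t_l$, and $y_{k+1}=y_{k+1}(S)$ depends only on $S$. They satisfy
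\[
\langle y_{k+1}(S),y_k(t_l)\rangle=\lim_{t_{l+1}}\dots\lim_{t_{N+1}}\langle\Phi(u),F(w)\rangle.
\]
By (a) and \eqref{twopatterns}, this number is within $\eta$ of $p(\pi')$ if $t_l\in S$, and within $\eta$ of $p(\pi_\theta)$ if $t_l\notin S$.

Since $k\leq N-2$, the space $X^{(k)}$ does not contain $\ell_1$. So the bounded sequence $(y_k(t))_{t\in\N}$ has a weakly Cauchy subsequence. Taking for $S$ every second index of this subsequence gives $|p(\pi')-p(\pi_\theta)|\leq2\eta$.
\end{proof}

For the second proposition we need some terminology. A \emph{graded set} is a set $\mathcal A$ with a finite-to-one map $\alpha\mapsto|\alpha|$ into $\N$. A \emph{kernel} is a bounded real function $K$ on a product $\mathcal A\times\mathcal B$ of graded sets. It is \emph{representable} in a Banach space $Z$ if there are bounded families $(e_\alpha)$ in $Z$ and $(e^*_\beta)$ in $Z^*$ with $\langle e_\beta^*,e_\alpha\rangle=K(\alpha,\beta)$.

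\begin{lm}\label{base}
If $Z$ contains $\ell_1$, every kernel is representable in $Z$. If $Z^*$ contains $\ell_1$, every kernel whose rows $K(\alpha,\cdot)$ are finitely supported is representable in $Z$.
\end{lm}

\begin{proof}
In the first case, take $(e_\alpha)$ equivalent to the basis of $\ell_1(\mathcal A)$ and apply the Hahn--Banach theorem.

In the second case, choose a separable closed subspace $Z_0\subset Z$ which norms a copy of $\ell_1$ in $Z^*$. Then $Z_0^*$ contains $\ell_1$, so there is a bounded surjection $T:Z_0\to c_0(\mathcal B)$. Let $e_\beta^*$ be a norm-preserving extension of the $\beta$-th coordinate of $T$. The open mapping theorem gives a bounded family $(e_\alpha)$ with $Te_\alpha=K(\alpha,\cdot)$.
\end{proof}

\begin{lm}\label{descent}
Let $K$ be representable in $R^k(Z)$. Then there are bounded families $(e_{\alpha,I_1,\dots,I_k})$ in $Z$ and $(e^*_{\beta,t_1,\dots,t_k})$ in $Z^*$ such that
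\[
\langle e^*_{\beta,t_1,\dots,t_k},e_{\alpha,I_1,\dots,I_k}\rangle=K(\alpha,\beta)\prod_{j=1}^k\mathbf 1_{I_j}(t_j).
\]
Here $I_1<\dots<I_k$ are non-empty finite intervals of $\N$ with $\min I_1\geq|\alpha|$, and $|\beta|\leq t_1\leq\dots\leq t_k$.
\end{lm}

\begin{proof}
There is nothing to prove for $k=0$. Let $k=1$. We have bounded families $(\xi_\alpha)$ in $Z^{**}$ and $(\zeta_\beta)$ in $Z^{***}$ such that $\zeta_\beta$ vanishes on $Z$ and $\langle\zeta_\beta,\xi_\alpha\rangle=K(\alpha,\beta)$. For $t=1,2,\dots$ we use Helly's lemma twice.

First, for each $|\alpha|\leq t$, choose $z_{\alpha,t}\in Z$ of norm at most $2\|\xi_\alpha\|$ which agrees with $\xi_\alpha$ on all the functionals $e^*_{\beta,s}$ with $|\beta|\leq s<t$. Then, for each $|\beta|\leq t$, choose $e^*_{\beta,t}\in Z^*$ of norm at most $2\|\zeta_\beta\|$ which agrees with $\zeta_\beta$ on all the $\xi_\alpha$ and $z_{\alpha,s}$ with $|\alpha|\leq s\leq t$. Each choice involves finitely many conditions.

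For $I=[a,b)$ with $|\alpha|\leq a<b$, put $e_{\alpha,I}=z_{\alpha,b}-z_{\alpha,a}$. If $t<a$, the functional $e^*_{\beta,t}$ takes the same value on both terms. If $t\geq b$, it vanishes on both. If $a\leq t<b$, it vanishes on $z_{\alpha,a}$ and
\[
\langle e^*_{\beta,t},z_{\alpha,b}\rangle=\langle\xi_\alpha,e^*_{\beta,t}\rangle=K(\alpha,\beta).
\]
This proves the case $k=1$.

Now grade the pairs $(\alpha,[a,b))$ by $b$ and the pairs $(\beta,t)$ by $t$. Then $K(\alpha,\beta)\mathbf 1_I(t)$ is again a kernel. The general case follows by applying the case $k=1$ successively to $R^{k-1}(Z),\dots,R(Z),Z$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{linearize}]
If $n=0$, send $M$ injectively to a sequence equivalent to the basis of $\ell_1$ and apply the Hahn--Banach theorem. Assume now that $n\geq1$.

Let $\mathcal A$ be the set of pairs $(\sigma,\bar k)$, where $\sigma$ is a non-empty finite sequence in $\{0,\dots,2H\}$ and $\bar k=(k_1,\dots,k_m)$ is a strictly decreasing sequence in $\{1,\dots,2H\}$. We grade $\mathcal A$ by the length of $\sigma$. Let $\mathcal B$ be the set of pairs $(t,G)$, where $t\in\N$ and $G:\mathcal A\to V$ vanishes on the elements of grade greater than $t$. We grade $\mathcal B$ by $t$. Both gradings are finite-to-one.

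Let $\varphi$ be admissible with times $t_1<\dots<t_m$, and put $\bar h(z)=(h_{t_1}(z),\dots,h_{t_m}(z))$. By (A2), there is $(t_1,G)\in\mathcal B$ such that $\varphi(z)=G(\sigma(z),\bar h(z))$ whenever $\bar h(z)$ is strictly decreasing and positive. For all other $z$, we have $\varphi(z)=0$ by (A1).

Given $z\in M$ and $\bar k$ with $k_1\leq h_1(z)$, put
\[
I_j=[a_j,b_j)=\{t\in\N:h_t(z)=k_j\}\qquad(1\leq j\leq m).
\]
These are non-empty finite intervals and $I_1<\dots<I_m$. The sums below run over all such $\bar k$. They have at most $2^{2H}$ terms, so they define bounded maps.

\emph{Case $n=2m$.} By Lemma \ref{index}, $R^m(X)$ contains $\ell_1$. So the kernel $K(\alpha,(t,G))=G(\alpha)$ is representable in $R^m(X)$. Apply Lemma \ref{descent} with $k=m$, and put
\[
f(z)=\sum_{\bar k}e_{(z|_{a_1},\bar k),I_1,\dots,I_m},\qquad x^*=e^*_{(t_1,G),t_1,\dots,t_m}.
\]
Only the term $\bar k=\bar h(z)$ can contribute to $\langle x^*,f(z)\rangle$. It is present exactly when $\bar h(z)$ is strictly decreasing and positive. In that case $a_1=\tau_{t_1}(z)$, so its contribution is $G(\sigma(z),\bar h(z))$. Thus $x^*\circ f=\varphi$.

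\emph{Case $n=2m-1$.} By Lemma \ref{index}, the dual of $R^{m-1}(X)$ contains $\ell_1$. Define
\[
K((\sigma,\bar k),(t,G))=G((\sigma_1,\dots,\sigma_t),\bar k)
\]
if $\sigma$ has length at least $t$ and $\min_{s\leq t}\sigma_s=k_1$, and let $K$ vanish otherwise. Its rows are finitely supported, so $K$ is representable in $R^{m-1}(X)$. Apply Lemma \ref{descent} with $k=m-1$, and put
\[
f(z)=\sum_{\bar k}e_{(z|_{b_1},\bar k),I_2,\dots,I_m},\qquad x^*=e^*_{(t_1,G),t_2,\dots,t_m}.
\]
For $\sigma=z|_{b_1}$ and $t=t_1$, the two conditions in the definition of $K$ say exactly that $t_1\in I_1$. Again only $\bar k=\bar h(z)$ can contribute, and its contribution is $G(z|_{t_1},\bar h(z))$. Thus $x^*\circ f=\varphi$.

In both cases, $f$ does not depend on $\varphi$, and $x^*$ belongs to a fixed bounded family.
\end{proof}

\section{Application to coarsely universal Banach spaces}

\begin{proof}[Proof of Theorem \ref{universal}]
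By \cite{KL}, there are maps $\iota_N:\Gamma_N\to c_0$ such that
\[
d(a,b)\leq\|\iota_N(a)-\iota_N(b)\|\leq2d(a,b).
\]
Let $f:c_0\to X$ be a coarse embedding with moduli $\omega_1,\omega_2$. Then $\Lip(f\circ\iota_N)\leq\omega_2(2)$. By Lemma \ref{far}, the images of $[u]$ and $[-u]$ are at distance at least $\omega_1(2N)$ for every balanced $u$. So Theorem \ref{main}(1) shows that $X^{(N-2)}$ contains $\ell_1$ as soon as $\omega_1(2N)>2\omega_2(2)$.

Now let $f:B_{c_0}\to X$ be a uniform embedding. After a translation, $\iota_N/(8N)$ takes its values in $B_{c_0}$. It sends adjacent vertices to points at distance at most $1/(4N)$, and it sends $[u]$ and $[-u]$ to points at distance at least $1/4$. Hence the Lipschitz constant of $f\circ(\iota_N/(8N))$ tends to $0$, while the infimum in Theorem \ref{main}(1) stays bounded away from $0$. So $X^{(N-2)}$ contains $\ell_1$ for large $N$.
\end{proof}

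Combining the two halves of Theorem \ref{main} turns this necessary condition into a characterization.

\begin{thm}\label{sums}
For a Banach space $X$, the following are equivalent.
\begin{enumerate}
\item Some iterated dual of $X$ contains $\ell_1$.
\item There are spaces $X_k$ isomorphic to $X$ such that every separable metric space coarse Lipschitz embeds into $(\sum_kX_k)_{\ell_2}$.
\item There are spaces $X_k$ isomorphic to $X$ such that $(\sum_kX_k)_{\ell_2}$ is coarsely universal.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (2) implies (3). The $n$-th dual of an $\ell_2$-sum is the $\ell_2$-sum of the $n$-th duals. By Rosenthal's theorem and a diagonal argument, an $\ell_2$-sum contains $\ell_1$ only if one of its summands does. Thus, for any Banach spaces $X_k$,
\begin{equation}\label{nusum}
\nu\Big(\big(\textstyle\sum_kX_k\big)_{\ell_2}\Big)=\min_k\nu(X_k).
\end{equation}
So (3) implies (1), by Theorem \ref{universal}.

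Assume (1) and put $n=\nu(X)$. By Aharoni's theorem, it is enough to construct a bi-Lipschitz embedding of the integer grid $\Lambda$ of $c_0$, which is a countable net in $c_0$. We glue embeddings of balls in the usual way, compare \cite{BL,Sa}.

For $k\geq0$, Theorem \ref{main}(2) gives a renorming $X_k$ of $X$ and a map $f_k:\Lambda\cap2^{k+2}B_{c_0}\to X_k$ such that $f_k(0)=0$ and
\[
\|x-y\|\leq\|f_k(x)-f_k(y)\|_{X_k}\leq(n+1)\|x-y\|.
\]
Let $\lambda_k$ be equal to $1$ on $[2^{k-1},2^{k+1}]$, equal to $0$ outside $(2^{k-2},2^{k+2})$, and affine in between. Put $F_k(x)=\lambda_k(\|x\|)f_k(x)$, with $F_k=0$ outside the domain of $f_k$. Each $F_k$ is $17(n+1)$-Lipschitz, and at most four of these maps are non-zero at any point. For a unit vector $e\in X$, the map
\[
x\longmapsto(\|x\|e,F_0(x),F_1(x),\dots)\in(X\oplus X_0\oplus X_1\oplus\cdots)_{\ell_2}
\]
is therefore Lipschitz on $\Lambda$.

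For the lower estimate, let $x\neq y$ with $\|y\|\leq\|x\|$ and $2^k\leq\|x\|<2^{k+1}$. If $\|y\|\geq\|x\|/2$, then $\lambda_k(\|x\|)=\lambda_k(\|y\|)=1$, so $\|F_k(x)-F_k(y)\|_{X_k}\geq\|x-y\|$. Otherwise $\|x\|-\|y\|\geq\|x-y\|/3$. This proves (2).
\end{proof}

It follows that Theorem \ref{universal} is sharp in two ways.

\begin{cor}
For every $n\geq0$, there is a separable coarsely universal space $Y$ with $\nu(Y)=n$. There is also a coarsely universal space none of whose iterated duals contains $c_0$.
\end{cor}

\begin{proof}
We have $\nu(\ell_1)=0$ and $\nu(c_0)=1$. By a theorem of J. Lindenstrauss \cite{Li}, every separable space $E$ is isomorphic to $R(Z)$ for some separable $Z$. Then $Z^{**}$ is separable, so $\nu(Z)\geq2$, and Lemma \ref{index} gives $\nu(Z)=\nu(E)+2$. Hence $\nu$ takes every finite value on separable spaces. The first assertion follows from Theorem \ref{sums} and \eqref{nusum}.

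By a theorem of G. Pisier \cite{Pi}, $\ell_1$ embeds into a space $X$ such that $X$ and $X^*$ have cotype $2$. All iterated duals of $X$ then have cotype $2$, so none contains $c_0$. An $\ell_2$-sum of spaces not containing $c_0$ does not contain $c_0$. The space given by Theorem \ref{sums} therefore proves the second assertion.
\end{proof}

Finally, Theorem \ref{universal} excludes many spaces at once. The class of spaces with $\nu=\infty$ contains the spaces of non-trivial type, the reflexive spaces, and the spaces with all iterated duals separable. It is stable under duality, subspaces, quotients, extensions and countable $\ell_2$-sums, by the three-space property and \eqref{nusum}. The following corollary concerns spaces given by their bidual quotients.

\begin{cor}
Suppose that $R^k(X)$ is reflexive, or has non-trivial type, for some $k\geq0$. Then $c_0$ embeds neither coarsely nor uniformly into $X$.
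\end{cor}

\begin{proof}
By Theorem \ref{universal}, it suffices to show that $\nu(Z)<\infty$ implies $\nu(R(Z))<\infty$. If $\nu(Z)\geq2$, this is Lemma \ref{index}. If $\nu(Z)\leq1$, then $c_0$ is a quotient of a subspace of $Z$, as in the proof of Lemma \ref{base}. Since $R$ preserves short exact sequences, $\ell_\infty/c_0$ is a quotient of a subspace of $R(Z)$. So $R(Z)$ contains $\ell_1$.
\end{proof}

In particular, no space $X$ with $X^{**}/X$ reflexive is coarsely universal. This covers the quasi-reflexive spaces, which were treated in \cite{Ka}, and the James tree space, for which see \cite{JKS}.

\end{document}
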